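\documentclass[final,3p,times,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Pure equilibria and the number of neighbors in large network games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Network games in which every player responds to many neighbors are often compared with games with a continuum of agents, in which randomization is dispensable. We determine when this comparison is valid. If each of $n$ players averages over at least $\delta$ neighbors, sampling from a mixed equilibrium gives a pure profile with regret $O(\sqrt{\log n/\delta})$. Our main result shows that this rate is optimal whenever $n$ lies between a fixed power of $\delta$ and $2^{\delta}$. The lower bound holds for undirected networks with three actions, and for directed networks with two actions, with payoffs that are affine in the local average. In particular, a large minimum degree does not guarantee a pure approximate equilibrium, even though each neighbor is negligible. Pure profiles with vanishing regret are guaranteed if and only if the minimum degree grows faster than the logarithm of the maximum degree.
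\end{abstract}

\begin{keyword}
Network game \sep Purification \sep Lipschitz game \sep Existence of equilibria \sep Large games
\JEL C62, C72, D85
\end{keyword}
\end{frontmatter}

\section{Introduction}

When no single opponent matters much, players should have little reason to randomize. \cite{schmeidler} makes this precise for a continuum of agents who respond to the distribution of actions: such games have pure equilibria. \cite{rashid} and \cite{kalai} obtain approximate versions for large finite populations. In a network game, each player responds to a different part of the population, namely her neighbors. If everyone has many neighbors, each of them is again negligible, and one might expect the same conclusion however large the population is.

The standard way to construct a pure approximate equilibrium is to sample from a mixed one, as in \cite{as}. Suppose that there are $n$ players with a fixed number of actions, and that each averages over at least $\delta$ neighbors. Sampling then gives a pure profile in which every player has regret $O(\sqrt{\log n/\delta})$. This bound says nothing once $n$ is exponential in $\delta$. On the other side, the example of \cite{as} gives regret of order $1/\sqrt{\delta}$, which tends to zero and does not depend on $n$. The two bounds leave the following questions open.
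\begin{enumerate}
\item Does a large minimum degree guarantee a pure approximate equilibrium, regardless of the size of the network?
\item Is the factor $\sqrt{\log n}$ only a cost of sampling, or does it affect every pure profile?
\end{enumerate}
The second question cannot be answered by showing that a particular mixed equilibrium is hard to round. A player who dislikes the rounded profile may simply change her action, and the game may have pure approximate equilibria far from the original one.

We first record an existence theorem, which follows from known methods. It replaces $n$ in the sampling bound by the largest number $\Delta$ of players who observe any one player. In an undirected network, $\Delta$ is the maximum degree.

Our main result is a matching lower bound. For every $\delta\ge2$ and $1/\delta\le\rho\le1$, we construct a game with minimum degree at least $\delta$ and $O(\delta^{9}16^{\rho^2\delta})$ players that has no pure $(\rho/96)$-equilibrium. The network is undirected and unweighted, there are three actions, and payoffs are affine in the shares of neighbors who choose each action. Thus the answer to the first question is no, and the logarithm in the second is unavoidable. For $\Delta$ at least a fixed power of $\delta$, the worst-case regret has the exact order
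\[
\min\Big\{1,\sqrt{\frac{\log\Delta}{\delta}}\Big\}.
\]

The construction rests on a simple observation. In a pure profile, any group of $2\delta$ players has subgroups whose actions are unusually one-sided. A sufficiently large population can monitor enough subgroups to find one, and can then give its members an incentive to switch. The difficulty is that approximate best responses allow many monitors to remain undecided. We arrange their reports so that they cannot cancel one another.

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:def} sets out the model. Section \ref{sec:exist} gives the existence theorem. Section \ref{sec:char} contains the lower bound and the resulting characterization. Section \ref{sec:concl} states what remains open. The longer proofs are in the Appendix.

\section{Related literature}\label{sec:lit}

Purification in large anonymous games goes back to \cite{schmeidler} and \cite{rashid}. \cite{kalai} shows that the realizations of mixed equilibria in large semi-anonymous games are approximate equilibria with high probability. \cite{cp} study exact pure equilibria of large finite games. In these papers, all players respond to essentially the same statistic of the population.

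The closest work is \cite{as}. They consider games in which one opponent can change a player's payoff by at most $\lambda$. With $n$ players and $m$ actions, they obtain a pure profile with regret $O(\lambda\sqrt{n\log(mn)})$. They also give an example with regret of order $\lambda\sqrt n$. Our existence theorem applies their argument to neighborhoods and replaces the union bound by the local lemma of \cite{el}. The local lemma has been used for pure equilibria of random graphical games by \cite{ddm}. Our lower bound concerns populations that are much larger than the neighborhoods. It makes no claim about the case in which everyone observes everyone.

Continuum approximations of network games usually avoid the problem studied here. \cite{po} work with convex strategy sets and with sampled networks whose degrees grow at least logarithmically. \cite{amini} use a notion of approximate equilibrium that exempts a small fraction of the players. We show that, with finitely many actions and arbitrary networks, one cannot dispense with both a degree condition and an exemption. \cite{csz} and \cite{pcz} find configurations that rule out exact pure equilibria in games with conformists and rebels. Those configurations contain players of small degree, whereas all our degrees can be arbitrarily large.

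Our construction borrows three devices. The first is the lower bound for the discrepancy of a family of many sets; see \cite{spencer}. The second is the replacement of a player by a population of copies, used for Lipschitz games by \cite{as} and \cite{gk}. The third comes from the complexity of equilibria. \cite{dgp} and \cite{cdt} simulate circuits by games and average over many evaluations to control undecided inputs. \cite{dfhm} produce the required copies of the inputs by trees of ``purification'' gates, and we use such trees in the same way.

Populations and circuits alone do not prevent pure approximate equilibria, because a population can imitate a mixed strategy. What is new here is the feedback loop: one group is observed through many overlapping subgroups, and each of its members receives an individual incentive computed from a common choice of subgroup.

\section{Notations and definitions}\label{sec:def}

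\subsection{Preliminaries}

We use two standard probabilistic results. The first is the inequality of \cite{mcd}. Suppose that $X_1,\dots,X_d$ are independent and that changing one argument of $f$ changes its value by at most $c$. Then, for $t>0$,
\begin{equation}\label{eq:mcd}
\Pr\big(|f(X)-\mathbb{E}f(X)|>t\big)\le 2\exp\big(-2t^2/(dc^2)\big).
\end{equation}

The second is the local lemma \citep[Lemma 5.1.1]{alonspencer}. Let $(B_i)$ be finitely many events. Suppose that each $B_i$ is mutually independent of all the other events except at most $D_i$ of them. If some $\xi\in(0,1)$ satisfies $\Pr(B_i)\le\xi(1-\xi)^{D_i}$ for every $i$, then with positive probability none of the events occurs.

Let $H$ be the binary entropy function. For integers $0\le k\le d$ and for $|t|\le1/2$,
\begin{equation}\label{eq:entropy}
\binom dk\ge\frac{2^{dH(k/d)}}{d+1}
\qquad\text{and}\qquad
H\Big(\frac12+t\Big)\ge1-4t^2 .
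\end{equation}
The first inequality is standard \citep[Chapter 11]{ct}. The second follows from the series
\[
1-H\Big(\frac12+t\Big)=\frac1{\ln2}\sum_{r\ge1}\frac{(2t)^{2r}}{2r(2r-1)}
\]
and the identity $\sum_{r\ge1}1/(2r(2r-1))=\ln 2$.

\subsection{Network games}

\begin{definition}
A \textit{network game} is a tuple $\mathcal G=(I,(N_i)_{i\in I},(S_i)_{i\in I},(u_i)_{i\in I})$, where
\begin{itemize}
\item $I$ is a finite set of players;
\item $N_i\subset I\setminus\{i\}$ is the nonempty set of \textit{neighbors} of $i$, and $d_i=|N_i|$ is her \textit{degree};
\item $S_i$ is the finite nonempty action set of $i$;
\item $u_i:S_i\times\prod_{j\in N_i}S_j\to\mathbf R$ is the payoff function of $i$, and a change in the action of one neighbor changes $u_i$ by at most $1/d_i$.
\end{itemize}
The \textit{audience} of player $j$ is the set $\{i:j\in N_i\}$. The game is \textit{undirected} if $j\in N_i$ implies $i\in N_j$. It is a \textit{local-average game} if all players have the same action set and each $u_i(a,\cdot)$ is an affine function of the empirical distribution of the neighbors' actions.
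\end{definition}

The bound $1/d_i$ fixes the scale of payoffs. It holds, for instance, when the payoff is a $1$-Lipschitz function of the share of neighbors who choose a given action.

\begin{definition}
The \textit{regret} of player $i$ at a pure profile $s$ is
\[
r_i(s)=\max_{a\in S_i}u_i(a,s_{N_i})-u_i(s_i,s_{N_i}).
\]
The profile is a \textit{pure $\epsilon$-equilibrium} if $r_i(s)\le\epsilon$ for every $i$. We write $r(\mathcal G)=\min_s\max_i r_i(s)$.
\end{definition}

Every network game satisfies $r(\mathcal G)\le2$. Indeed, let everyone choose a best response to one fixed profile. Passing from that profile to the resulting one changes each payoff $u_i(a,\cdot)$ by at most one.

\section{Existence results}\label{sec:exist}

\begin{theorem}\label{thm:upper}
Let $\mathcal G$ be a network game in which every player has at most $m$ actions, degree at least $\delta\ge1$, and an audience of size at most $\Delta$.
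\begin{enumerate}
\item We have
\[
r(\mathcal G)\le\sqrt{\frac{2\ln\big(2em(\delta\Delta+1)\big)}{\delta}} .
\]
\item For every $\epsilon>0$, there is a pure profile at which the fraction of players with regret greater than $\epsilon$ is at most $2m\,e^{-\epsilon^2\delta/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{app:upper}.
\end{proof}

The second statement does not involve $\Delta$. A large minimum degree therefore always suffices to satisfy almost all players. The issue is whether the remaining players can also be satisfied.

\section{Characterization of the worst-case regret}\label{sec:char}

\subsection{Setup}

We first construct a directed system of threshold rules, and then turn it into a game.

\begin{definition}
A \textit{threshold network} is a finite set $V$ in which each member $i$ has a nonempty set $A_i\subset V\setminus\{i\}$ of \textit{inputs}, a \textit{sign} $\sigma_i\in\{-1,0,1\}$, and a \textit{threshold} $\theta_i\in[-1/2,1/2]$. We call $j$ a \textit{reader} of $i$ if $i\in A_j$. For $x\in\{-1,1\}^V$, put
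\[
z_i(x)=\frac1{|A_i|}\sum_{j\in A_i}x_j,
\qquad
\mu_i(x)=\sigma_i\big(z_i(x)-\theta_i\big).
\]
We call $\mu_i(x)$ the \textit{margin} of $i$. The profile $x$ is \textit{$\eta$-stable} if $x_i\mu_i(x)\ge-\eta$ for every $i$. The network is \textit{$\delta$-admissible} if it has the following properties.
\begin{enumerate}
\item[T.1] Every member has at least $\delta$ inputs.
\item[T.2] Every member $i$ has at most $2|A_i|$ readers.
\item[T.3] There is a \textit{phase map} $\varphi:V\to\mathbf Z/3\mathbf Z$ such that $\varphi(j)=\varphi(i)-1$ whenever $j\in A_i$.
\end{enumerate}
\end{definition}

In an undirected network, a player sees her readers as well as her inputs. Property T.3 allows her to tell them apart from action shares alone, and T.2 ensures that her inputs form a constant fraction of her neighborhood.

\begin{lemma}\label{lem:convert}
Every $\delta$-admissible threshold network on $V$ defines two local-average games with player set $V$ and minimum degree at least $\delta$:
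\begin{enumerate}
\item a directed game with two actions, whose pure $\epsilon$-equilibria are exactly the $\epsilon$-stable profiles;
\item an undirected game with three actions, in which every pure $\epsilon$-equilibrium with $\epsilon<1$ gives a $6\epsilon$-stable profile, and every $0$-stable profile gives a pure Nash equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first game, let $N_i=A_i$ and give the action $a\in\{-1,1\}$ the payoff $a\mu_i(x)/2$. One neighbor changes $z_i$ by at most $2/d_i$, and hence the payoff by at most $1/d_i$. The regret of $i$ is $\max\{0,-x_i\mu_i(x)\}$, as required.

For the second game, let $N_i$ consist of the inputs and the readers of $i$. These two sets are disjoint by T.3, and $|A_i|\le d_i\le3|A_i|$ by T.2. The action set is $\mathbf Z/3\mathbf Z$. Let $y_i$ be the share of the neighbors of $i$ who choose the action $\varphi(i)$. The payoffs of $i$ from the actions $\varphi(i)$, $\varphi(i)+1$ and $\varphi(i)+2$ are, respectively,
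\[
g_i=\sigma_i\Big(\frac{|A_i|(1-\theta_i)}{2d_i}-y_i\Big),
\qquad 0,\qquad -1 .
\]
One neighbor changes these payoffs by at most $1/d_i$.

The last action has regret at least one, so it is not used in a pure $\epsilon$-equilibrium with $\epsilon<1$. Identify the profiles that avoid it with $\{-1,1\}^V$, by setting $x_i=1$ for the action $\varphi(i)$ and $x_i=-1$ for the action $\varphi(i)+1$.

At such a profile, a reader of $i$ chooses $\varphi(i)+1$ or $\varphi(i)+2$. An input $j$ of $i$ chooses $\varphi(i)$ exactly when $x_j=-1$. Therefore
\[
y_i=\frac{|A_i|(1-z_i(x))}{2d_i},
\qquad
g_i=\frac{|A_i|}{2d_i}\,\mu_i(x).
\]
The regret of $i$ is $\max\{0,-x_ig_i\}$. Both assertions follow, since $|A_i|/(2d_i)\ge1/6$.
\end{proof}

\subsection{Characterization results}

The following proposition is the main step.

\begin{proposition}\label{prop:network}
There is an absolute constant $C_0\ge1$ with the following property. For every integer $\delta\ge2$ and every $\rho\in[1/\delta,1]$, there is a $\delta$-admissible threshold network with at most $C_0\delta^{9}16^{\rho^2\delta}$ members that has no $(\rho/16)$-stable profile.
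\end{proposition}

\begin{proof}
See Section \ref{app:network}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\delta\ge2$ be an integer and let $\rho\in[1/\delta,1]$. There exist local-average games of the following two kinds, each with minimum degree at least $\delta$ and at most $C_0\delta^{9}16^{\rho^2\delta}$ players:
\begin{enumerate}
\item a directed game with two actions and no pure $(\rho/16)$-equilibrium;
\item an undirected game with three actions and no pure $(\rho/96)$-equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:convert} to the network of Proposition \ref{prop:network}.
\end{proof}

Taking $\rho=1$ answers the first question of the Introduction. For every $\delta$, some undirected game with minimum degree at least $\delta$ and $2^{O(\delta)}$ players has no pure $(1/96)$-equilibrium.

To answer the second question, let $R_m(\delta,\Delta)$ be the supremum of $r(\mathcal G)$ over the network games with at most $m$ actions per player, all degrees at least $\delta$, and all audiences of size at most $\Delta$.

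\begin{theorem}\label{thm:rate}
For integers $m\ge2$, $\delta\ge2$ and $\Delta\ge C_0^2\delta^{18}$,
\[
\frac1{96}\min\Big\{1,\sqrt{\frac{\log_2\Delta}{8\delta}}\Big\}
\le R_m(\delta,\Delta)\le
\min\Big\{2,\sqrt{\frac{2\ln\big(2em(\delta\Delta+1)\big)}{\delta}}\Big\}.
\]
The lower bound holds for a local-average game with at most $\Delta$ players. If $m\ge3$, this game can be chosen undirected.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:upper} and $r(\mathcal G)\le2$. For the lower bound, put $\rho=\min\{1,\sqrt{\log_2\Delta/(8\delta)}\}$. Since $\log_2\Delta\ge18$, we have $\rho\ge1/\delta$. Moreover, $C_0\delta^9\le\sqrt\Delta$ and $16^{\rho^2\delta}\le\sqrt\Delta$. The games of Theorem \ref{thm:lower} therefore have at most $\Delta$ players, and their audiences have size at most $\Delta$.
\end{proof}

For fixed $m$, the two bounds differ by a constant factor. Because the examples have at most $\Delta$ players, the same rate holds when $\Delta$ bounds the size of the population. We obtain an exact condition for asymptotic purification.

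\begin{corollary}\label{cor:equiv}
Let $\delta_k\to\infty$ and $\Delta_k>\delta_k$ be sequences of integers. The following statements are equivalent.
\begin{enumerate}
\item $(\log\Delta_k)/\delta_k\to0$.
\item $R_m(\delta_k,\Delta_k)\to0$ for every $m$.
\item $r(\mathcal G_k)\to0$ for every sequence of undirected three-action local-average games such that $\mathcal G_k$ has minimum degree at least $\delta_k$ and at most $\Delta_k$ players.
\end{enumerate}
\end{corollary}

\begin{proof}
$1\implies2$: This follows from Theorem \ref{thm:upper}.

$2\implies3$: In a game with at most $\Delta_k$ players, every audience has size at most $\Delta_k$.

$3\implies1$: Suppose that $\log_2\Delta_k\ge c\delta_k$ along a subsequence, for some $c>0$. Along that subsequence, $\Delta_k\ge C_0^2\delta_k^{18}$ for large $k$. Theorem \ref{thm:rate} then gives games with $r(\mathcal G_k)\ge\min\{1,\sqrt{c/8}\}/96$. For the other indices, take a complete network on $\delta_k+1$ players with zero payoffs. The resulting sequence contradicts statement 3.
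\end{proof}

The number of exceptional players in Theorem \ref{thm:upper} is also of the right exponential order.

\begin{corollary}\label{cor:fraction}
Let $\delta\ge2$ and $1/(96\delta)\le\epsilon\le1/96$. There are arbitrarily large undirected three-action local-average games with minimum degree at least $\delta$ in which every pure profile leaves a fraction at least
\[
C_0^{-1}\delta^{-9}\,16^{-(96\epsilon)^2\delta}
\]
of the players with regret greater than $\epsilon$.
\end{corollary}

\begin{proof}
Take disjoint copies of the undirected game of Theorem \ref{thm:lower} with $\rho=96\epsilon$. At every pure profile, each copy contains a player with regret greater than $\epsilon$.
\end{proof}

Hence the worst-case fraction is $\exp(-\Theta(\epsilon^2\delta))$ once $\epsilon^2\delta$ exceeds a sufficiently large multiple of $\log\delta$.

Finally, a large minimum degree does not make the games with pure equilibria easy to recognize.

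\begin{proposition}\label{prop:hard}
Fix $\delta\ge2$. Among undirected three-action local-average games with minimum degree at least $\delta$, it is NP-hard to distinguish those with a pure Nash equilibrium from those with no pure $(1/96)$-equilibrium.
\end{proposition}

\begin{proof}
See Section \ref{app:hard}.
\end{proof}

\begin{remark}\label{rem:two}
The third action serves only to separate inputs from readers in a local average. If payoffs may depend on the identities of neighbors, two actions suffice on an undirected network. Use the undirected network of Lemma \ref{lem:convert}, and give the action $a\in\{-1,1\}$ the payoff $a|A_i|\mu_i(x)/(2d_i)$. Applied to Proposition \ref{prop:network}, this gives a game with no pure $(\rho/48)$-equilibrium.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

Our results leave two questions unanswered. The first concerns undirected local-average games with two actions. In these games, a player sees a single number and cannot directly separate the neighbors she monitors from those who monitor her. We do not know whether a large minimum degree suffices in this class. The second concerns the range $\delta\le\Delta<C_0^2\delta^{18}$. There, Theorem \ref{thm:upper} gives regret $O(\sqrt{\log\delta/\delta})$, and we do not determine the exact order. Neither question affects Corollary \ref{cor:equiv}. We have not tried to optimize the constants or the exponent $18$.

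\section{Appendix}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\begin{proof}
Fix a mixed Nash equilibrium, and draw the actions $X_i$ independently from it. For $a\in S_i$, put $\bar u_i(a)=\mathbb E\,u_i(a,X_{N_i})$. Given $\epsilon>0$, let $B_i$ be the event that
\[
|u_i(a,X_{N_i})-\bar u_i(a)|>\epsilon/2\quad\text{for some }a\in S_i .
\]
By \eqref{eq:mcd}, $\Pr(B_i)\le2m\,e^{-\epsilon^2d_i/2}$.

Every action drawn with positive probability maximizes $\bar u_i$. Hence $r_i(X)\le\epsilon$ whenever $B_i$ does not occur. The expected fraction of the events $B_i$ that occur is at most $2m\,e^{-\epsilon^2\delta/2}$, which proves the second statement.

For the first statement, let $\epsilon$ be the asserted bound and put $\xi=1/(\delta\Delta+1)$. Then $e^{-\epsilon^2\delta/2}=\xi/(2em)$. The event $B_i$ is determined by $X_{N_i}$, and at most $d_i\Delta$ other players have a neighbor in $N_i$. Using $d_i/\delta\ge1$ and $(1-\xi)^{\delta\Delta}\ge1/e$, we obtain
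\[
\Pr(B_i)\le2m\Big(\frac{\xi}{2em}\Big)^{d_i/\delta}
\le\xi\,e^{-d_i/\delta}
\le\xi(1-\xi)^{d_i\Delta}.
\]
By the local lemma, some realization avoids all the events $B_i$. It is a pure $\epsilon$-equilibrium.
\end{proof}

\subsection{Proof of Proposition \ref{prop:network}}\label{app:network}

Fix $\delta\ge2$ and $\rho\in[1/\delta,1]$, and put $\eta=\rho/16$. Let $B$ be a set of $2\delta$ members, called the \textit{base}. For $w,x\in\mathbf R^B$, write $\langle w,x\rangle=\sum_{v\in B}w(v)x_v$. We begin by choosing the subgroups to be monitored.

\begin{lemma}\label{lem:cover}
There are $M\le2^{16}\delta^34^{\rho^2\delta}$ pairs $(T_j,\tau_j)$, with $T_j\subset B$, $|T_j|=\delta$ and $\tau_j\in\{-1,1\}$, such that the vectors $w_j=\tau_j\mathbf 1_{T_j}$ satisfy
\[
\max_{1\le j\le M}\langle w_j,x\rangle\ge\rho\delta
\qquad\text{for every }x\in\{-1,1\}^B .
\]
\end{lemma}

\begin{proof}
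Put $k=\lceil(1+\rho)\delta/2\rceil\le\delta$ and $t=k/\delta-1/2$. Then $0\le2t\le\rho+2/\delta$, so $4t^2\delta\le\rho^2\delta+6$. By \eqref{eq:entropy},
\[
\binom{\delta}{k}\ge\frac{2^{\delta-\rho^2\delta-6}}{\delta+1}.
\]
Fix a $\delta$-element set $P\subset B$, and let $T$ be a uniformly random $\delta$-element subset of $B$. Then
\[
\Pr(|T\cap P|\ge k)\ge\binom{\delta}{k}^2\Big/\binom{2\delta}{\delta}
\ge p:=\frac{2^{-12}\,4^{-\rho^2\delta}}{(\delta+1)^2}.
\]
Draw $\lceil2\delta/p\rceil\le2^{15}\delta^34^{\rho^2\delta}$ such sets independently. The probability that some $P$ meets all of them in fewer than $k$ elements is at most $4^\delta e^{-2\delta}<1$. Fix a draw for which this does not happen, and use each set with both signs.

Given $x$, some sign $\tau$ is taken by at least $\delta$ members of $B$. Let $P$ consist of $\delta$ of them, and choose a drawn set $T$ with $|T\cap P|\ge k$. Then $\tau\sum_{v\in T}x_v\ge2k-\delta\ge\rho\delta$.
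\end{proof}

\paragraph{Sensors and gates}
A \textit{unit} is a set of $\delta$ new members with the same inputs, sign and threshold, and hence the same margin. A \textit{relay} of a unit $U$ is a unit with input set $U$, sign $1$ and threshold $0$.

For each $j\le M$, \textit{sensor} $j$ consists of two units. The first, its \textit{head}, has input set $T_j$, sign $\tau_j$ and threshold $\tau_j\rho/2$. The second, its \textit{tail}, is a relay of the head.

A \textit{gate} consists of three units: a head, a relay of the head, and a relay of that relay, which is its tail. A gate has one or two distinct \textit{arguments}, which are sensors or previously constructed gates. The input set of its head is the union of the tails of its arguments. We use six types of gates.
\begin{center}
\begin{tabular}{l|cccccc}
Type & COPY & NOT & HIGH & LOW & AND & OR\\ \hline
Number of arguments & 1 & 1 & 1 & 1 & 2 & 2\\
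Sign of the head & $1$ & $-1$ & $1$ & $1$ & $1$ & $1$\\
Threshold of the head & $0$ & $0$ & $1/2$ & $-1/2$ & $1/2$ & $-1/2$
\end{tabular}
\end{center}
At a profile $x$, the \textit{value} of a sensor or gate is the average of $x$ over its tail. It is \textit{decided} if its value is $1$ or $-1$. We interpret $1$ as true and $-1$ as false.

\begin{claim}\label{claim:gates}
The following hold at every $\eta$-stable profile $x$.
\begin{enumerate}
\item Sensor $j$ has value $1$ if $\langle w_j,x\rangle\ge\rho\delta$, and value $-1$ if $\langle w_j,x\rangle<\rho\delta/4$.
\item A COPY, NOT, AND or OR gate with decided arguments is decided and computes the corresponding Boolean function.
\item Consider a HIGH gate and a LOW gate with the same argument. At least one of them is decided. If the argument is decided, both have its value.
\end{enumerate}
\end{claim}

\begin{proof}
If the margin of a head exceeds $\eta$, all its members choose $1$. Its relay then has margin $1>\eta$ and also chooses $1$, and the same applies to the next relay. Thus the value is $1$. Similarly, the value is $-1$ if the margin of the head is below $-\eta$.

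The head of sensor $j$ has margin $\langle w_j,x\rangle/\delta-\rho/2$. This proves the first statement, because $\eta<\rho/4$.

In the second statement, the margin of the head has absolute value at least $1/2>\eta$, and its sign is the required Boolean value.

For the third statement, let $y$ be the value of the common argument. The two margins are $y-1/2$ and $y+1/2$, so at least one has absolute value at least $1/2$. If $y=\pm1$, both do, and both have the sign of $y$.
\end{proof}

\paragraph{The trees}
Let $K$ be the least power of two with $K\ge24M/\rho$. For each $j$, construct a complete binary tree with root sensor $j$ and leaves numbered $1,\dots,K$. The children of each internal node are a HIGH gate and a LOW gate, both having that node as their argument.

\begin{claim}\label{claim:trees}
At every $\eta$-stable profile, each tree has at most one undecided leaf. If the root of a tree is decided, all its leaves have the value of the root.
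\end{claim}

\begin{proof}
By Claim \ref{claim:gates}, a decided node passes its value to both children, and an undecided node has at most one undecided child. Both statements follow by induction on the depth.
\end{proof}

\paragraph{The selection circuits}
For Boolean variables $b_1,\dots,b_M$ and each $v\in B$, define
\[
e_j=b_j\wedge\neg(b_1\vee\dots\vee b_{j-1}),
\qquad
p_v=\bigvee_{j:\,w_j(v)=1}e_j,
\qquad
q_v=\neg\bigvee_{j:\,w_j(v)=-1}e_j .
\]
An empty disjunction is false, and can be computed as $b_1\wedge\neg b_1$. Suppose that some $b_j$ is true, and let $j$ be the least such index. Then $e_j$ is the only true variable among $e_1,\dots,e_M$. Checking the three possible values of $w_j(v)$ gives
\begin{equation}\label{eq:select}
\frac{p_v+q_v}{2}=w_j(v)\qquad\text{for every }v\in B .
\end{equation}

By computing the disjunctions $b_1\vee\dots\vee b_j$ successively, we obtain a circuit for all the $p_v$ and $q_v$ with $O(\delta M)$ gates of types COPY, NOT, AND and OR. Inserting COPY gates, we may assume that
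\begin{itemize}
\item each variable and each gate is an argument of at most two gates;
\item the two arguments of any AND or OR gate are distinct;
\item the $4\delta$ outputs are distinct gates and are arguments of no gate.
\end{itemize}
This multiplies the number of gates by at most an absolute constant.

For each $k\le K$, construct a copy of this circuit in which $b_j$ is the $k$th leaf of tree $j$. Denote the values of its outputs by $p^k_v$ and $q^k_v$.

\paragraph{The feedback to the base}
Each base member $v$ has sign $-1$ and threshold $0$. Her input set is the union of the tails of the $2K$ output gates indexed by $v$. Thus
\begin{equation}\label{eq:feedback}
z_v(x)=\frac1K\sum_{k=1}^K h^k(v),
\qquad\text{where}\quad h^k(v)=\frac{p^k_v+q^k_v}{2}\in[-1,1].
\end{equation}
This completes the construction.

\begin{proof}[Proof of Proposition \ref{prop:network}]
We first check admissibility. Every member outside the base has $\delta$ or $2\delta$ inputs and at most $2\delta$ readers. A base member has $2K\delta$ inputs and at most $M\delta\le K\delta$ readers. Hence T.1 and T.2 hold. For T.3, give phase $0$ to the base and to the heads of gates. Give phase $1$ to the heads of sensors and to the middle units of gates, and phase $2$ to all tails.

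Next we count the members. There are $M$ sensors, fewer than $2MK$ gates in the trees, and $O(\delta MK)$ gates in the selection circuits. Each has at most $3\delta$ members. Since $K<48M/\rho\le48\delta M$, Lemma \ref{lem:cover} gives
\[
|V|=O(\delta^2MK)=O(\delta^3M^2)=O(\delta^916^{\rho^2\delta}),
\]
with absolute implied constants.

Finally, suppose that $x$ is $\eta$-stable. Call $k\le K$ \textit{good} if the $k$th leaves of all $M$ trees are decided. By Claim \ref{claim:trees}, the fraction $\beta$ of indices that are not good satisfies
\[
\beta\le M/K\le\rho/24 .
\]

Let $k$ be good. By Lemma \ref{lem:cover} and Claim \ref{claim:gates}, some sensor has value $1$, so the $k$th leaf of its tree has value $1$. Let $j$ be the least index such that the $k$th leaf of tree $j$ has value $1$. All variables of the $k$th selection circuit are decided, so Claim \ref{claim:gates} and \eqref{eq:select} give $h^k=w_j$.

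Sensor $j$ does not have value $-1$, since otherwise all leaves of its tree would have value $-1$. Claim \ref{claim:gates} therefore gives
\[
\langle h^k,x\rangle=\langle w_j,x\rangle\ge\rho\delta/4 .
\]
For an index $k$ that is not good, we have the trivial bound $\langle h^k,x\rangle\ge-2\delta$. By \eqref{eq:feedback},
\[
\sum_{v\in B}x_vz_v(x)\ge(1-\beta)\frac{\rho\delta}{4}-2\beta\delta
\ge\frac{\rho\delta}{4}-\frac{9\beta\delta}{4}
\ge\frac{5\rho\delta}{32}.
\]
Since $|B|=2\delta$, some $v\in B$ satisfies $x_vz_v(x)\ge5\rho/64>\eta$. Her margin is $-z_v(x)$, so $x_v\mu_v(x)<-\eta$. This contradicts stability.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hard}}\label{app:hard}

\begin{proof}
We reduce from satisfiability. Let $F$ be a Boolean formula in $\ell$ variables, and modify the construction of Section \ref{app:network} with $\rho=1$ as follows.

Add $\ell$ sensors whose heads have sign $0$, threshold $0$ and input set $T_1$. Let $K$ be the least power of two with $K\ge24(M+\ell)$, and give each of the $M+\ell$ sensors a tree with $K$ leaves. The $k$th selection circuit also evaluates $F$ on the $k$th leaves of the new trees. If $F$ is true there, the circuit outputs $p^k_v=-1$ and $q^k_v=1$ for all $v$. Otherwise it gives its original outputs.

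As before, COPY gates ensure the required bounds on the number of readers. The network is $\delta$-admissible and can be built in time polynomial in the size of $F$, since $\delta$ and $M$ are fixed. Form the undirected game of Lemma \ref{lem:convert}.

Suppose that $F$ is satisfiable. Let the base choose $1$, and let the heads of the new sensors choose a satisfying assignment. Process the other units in the order of their construction, letting each choose $1$ if its margin is nonnegative and $-1$ otherwise. Every circuit then evaluates $F$ as true, so $z_v=0$ for all $v\in B$. The profile is $0$-stable, and the game has a pure Nash equilibrium.

Suppose that $F$ is unsatisfiable and that $x$ is $(1/16)$-stable. Call $k$ good if the $k$th leaves of all $M+\ell$ trees are decided. The fraction of indices that are not good is at most $(M+\ell)/K\le1/24$. For good $k$, the circuit evaluates $F$ as false and gives its original outputs. The proof of Proposition \ref{prop:network} now yields the same contradiction. By Lemma \ref{lem:convert}, the game has no pure $(1/96)$-equilibrium.
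\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon and Spencer(2016)]{alonspencer}
Alon, N., Spencer, J.H., 2016. The Probabilistic Method, 4th ed. Wiley.

\bibitem[Amini et~al.(2026)]{amini}
Amini, H., Cao, Z., Dayan{\i}kl{\i}, G., Lauri\`ere, M., Shao, K., Sulem, A., 2026. Extended graphon mean-field games in discrete time. arXiv:2609.04737.

\bibitem[Azrieli and Shmaya(2013)]{as}
Azrieli, Y., Shmaya, E., 2013. Lipschitz games. Mathematics of Operations Research 38, 350--357.

\bibitem[Cao et~al.(2026)]{csz}
Cao, W., Sanchez, A., Zhang, B., 2026. Network games with heterogeneous players. arXiv:2607.05932.

\bibitem[Carmona and Podczeck(2020)]{cp}
Carmona, G., Podczeck, K., 2020. Pure strategy Nash equilibria of large finite-player games and their relationship to non-atomic games. Journal of Economic Theory 187, 105015.

\bibitem[Chen et~al.(2009)]{cdt}
Chen, X., Deng, X., Teng, S.-H., 2009. Settling the complexity of computing two-player Nash equilibria. Journal of the ACM 56, Article 14.

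\bibitem[Cover and Thomas(2006)]{ct}
Cover, T.M., Thomas, J.A., 2006. Elements of Information Theory, 2nd ed. Wiley.

\bibitem[Daskalakis et~al.(2011)]{ddm}
Daskalakis, C., Dimakis, A.G., Mossel, E., 2011. Connectivity and equilibrium in random games. Annals of Applied Probability 21, 987--1016.

\bibitem[Daskalakis et~al.(2009)]{dgp}
Daskalakis, C., Goldberg, P.W., Papadimitriou, C.H., 2009. The complexity of computing a Nash equilibrium. SIAM Journal on Computing 39, 195--259.

\bibitem[Deligkas et~al.(2022)]{dfhm}
Deligkas, A., Fearnley, J., Hollender, A., Melissourgos, T., 2022. Pure-Circuit: Strong inapproximability for PPAD, in: Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science, pp. 159--170.

\bibitem[Erd\H{o}s and Lov\'asz(1975)]{el}
Erd\H{o}s, P., Lov\'asz, L., 1975. Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets. North-Holland, pp. 609--627.

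\bibitem[Goldberg and Katzman(2023)]{gk}
Goldberg, P.W., Katzman, M., 2023. PPAD-complete approximate pure Nash equilibria in Lipschitz games. Theoretical Computer Science 980, 114218.

\bibitem[Kalai(2004)]{kalai}
Kalai, E., 2004. Large robust games. Econometrica 72, 1631--1665.

\bibitem[McDiarmid(1989)]{mcd}
McDiarmid, C., 1989. On the method of bounded differences, in: Surveys in Combinatorics. Cambridge University Press, pp. 148--188.

\bibitem[Parise and Ozdaglar(2023)]{po}
Parise, F., Ozdaglar, A., 2023. Graphon games: A statistical framework for network games and interventions. Econometrica 91, 191--225.

\bibitem[Pei et~al.(2026)]{pcz}
Pei, S., Cao, W., Zhang, B., 2026. Equilibria in heterogeneous multi-strategy network games. arXiv:2607.10997.

\bibitem[Rashid(1983)]{rashid}
Rashid, S., 1983. Equilibrium points of non-atomic games: Asymptotic results. Economics Letters 12, 7--10.

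\bibitem[Schmeidler(1973)]{schmeidler}
Schmeidler, D., 1973. Equilibrium points of nonatomic games. Journal of Statistical Physics 7, 295--300.

\bibitem[Spencer(1985)]{spencer}
Spencer, J., 1985. Six standard deviations suffice. Transactions of the American Mathematical Society 289, 679--706.

\end{thebibliography}
\end{document}
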